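# Exact critical exponents of the Aubry-André-Harper model with a Fibonacci potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the ground-state critical exponents of the Aubry-André-Harper (AAH) chain of amplitude $V$ with an added Fibonacci potential of amplitude $\Delta$. Numerical work assigned $\nu=1$ and $z=2$ to both of its localization transitions. We prove that the two transitions have different exponents. When $V$ is switched on at any fixed $\Delta>0$,

$$\tau^{z}-\tau^{-z}=(25+16\Delta^2)^{1/4},\qquad \nu=\frac1{z-1},$$

where $\tau$ is the golden ratio. Thus $\nu$ varies continuously over the whole interval $(0,1)$. When $\Delta$ is switched on at fixed $0<V<2$, the values $\nu=1$ and $z=2$ are exact. In both cases we prove that the ground state localizes immediately for all but finitely many relative phases, and we obtain matching upper and lower bounds on the localization length, the gap, and the critical typical fidelity susceptibility.

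## I. Introduction

Two aperiodic potentials can together localize a particle even when neither does so alone. The AAH chain [1] has extended states for $V<2$, and the Fibonacci chain [2–4] is critical at every amplitude. For their sum, Yi, Fang, Chen, You, and Zhang [5] found numerically that the ground state is localized once both amplitudes are nonzero. From the typical fidelity susceptibility and the gap they extracted $\nu=1$ and $z=2$, whichever amplitude was varied. A later numerical study of the pure AAH chain found that the frequency changes $z$ but leaves $\nu\simeq1$ [6].

The rigorous results known to us do not decide these questions. A jump in a quasiperiodic potential makes the Lyapunov exponent positive at almost every energy [7]. This says nothing about the ground state, as the Fibonacci chain itself shows. Localization at all couplings is known for monotone potentials [8], and was recently extended to potentials with flat pieces, including a Fibonacci potential with one jump smoothed [9]. The hybrid potential is not monotone and its two jumps lie on one rotation orbit, so it falls outside the main theorems of those works.

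In this work, we prove localization near both critical lines and find the exponents exactly. The mechanism is pinning. If the ground-state energy changes at rate $\kappa$ when one potential slides past the other, the low levels of a segment of length $\ell$ are spread over energies of order $\kappa/\ell$. Localization sets in where this exceeds the critical level spacing $\ell^{-z}$, which suggests $\nu=1/(z-1)$. The function $z(\Delta)$ is the band-edge exponent of the pure Fibonacci chain, known from the trace map [3]. The new results are the localization theorem, the exponent $\nu$, and the susceptibility laws.

Section II defines the model, and Sec. III proves a localization criterion valid at all couplings. Section IV derives the exponents, and Sec. V summarizes. The supporting lemmas are proved in the Supplemental Material.

## II. Model

The single-particle Hamiltonian is

$$(H\psi)_j=-\psi_{j+1}-\psi_{j-1}+(VW_j+\Delta w_j)\psi_j,\qquad W_j=\cos(2\pi\alpha j+\varphi).\tag{1}$$

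Here $\alpha=1/\tau=(\sqrt5-1)/2$, and $w_j=2(\lfloor(j+1)\alpha\rfloor-\lfloor j\alpha\rfloor)-1$ is the Fibonacci sequence. As in Ref. [5], we use rings of $N=F_n$ sites, with $F_0=F_1=1$, and replace $\alpha$ in $W$ by $\alpha_N=F_{n-1}/F_n$.

Let $E_m$ and $\Psi^{(m)}$ be the levels and normalized states of the ring. We write $\Psi=\Psi^{(0)}>0$ and $g=E_1-E_0$. For $\lambda=V$ or $\Delta$, the fidelity susceptibility [10] and its typical value are

$$\chi_\lambda=\sum_{m>0}\frac{|\langle\Psi^{(m)},\partial_\lambda H\,\Psi\rangle|^2}{(E_m-E_0)^2},\qquad \chi_\lambda^{\rm typ}=\exp\int_0^{2\pi}\ln\chi_\lambda\,\frac{d\varphi}{2\pi}.\tag{2}$$

Throughout, $N$ is large. Positive constants $c,C$ may depend on the fixed amplitude and on $\varphi$, but not on $N$, the driving amplitude, or any length scale. The notation $a\asymp b$ means $cb\le a\le Cb$. We use four elementary facts.

*Arcs.* Put $y_j=\{(j+1)\alpha_N+\theta_N\}$, where $\theta_N=\pm1/(2N)$ has the sign of $\alpha-\alpha_N$. Since $|\alpha-\alpha_N|\sim1/(\sqrt5N^2)$,

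$$w_j=2(\alpha_N+y_{j-1}-y_j)-1\qquad(1\le j\le2N).\tag{3}$$

Every arc of the ring therefore agrees with a segment of the infinite chain inside $[1,2N]$, up to $O(1/N)$ in $W$. Conversely, every finite segment of the chain is approximated in large rings. Hence $E_0$ tends to the bottom $E_\infty$ of the spectrum of the chain.

*Phason flips.* Let $\tilde\psi_j=(T\psi)_j=\psi_{j+q}$, where $q=\pm F_{n-1}$ satisfies $q\alpha_N\equiv1/N \pmod 1$. Let $j_*$ be the index with the largest $y_j$. Then

$$\tilde W(\varphi)=W(\varphi+2\pi/N),\qquad \tilde w_j-w_j=2(\delta_{j,j_*}-\delta_{j,j_*+1}).\tag{4}$$

*Equidistribution.* We have $\operatorname{dist}(k\alpha_N,\mathbb Z)\ge c/|k|$ unless $N$ divides $k$. By the Denjoy–Koksma inequality, the sum of a function of bounded variation over $L\le N$ successive phases $j\alpha_N$ equals $L$ times its mean plus $O(\ln L)$.

*Ground-state representation.* If $u>0$ solves $Hu=Eu$, then

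$$\langle uf,(H-E)uf\rangle=\sum_ju_ju_{j+1}(f_{j+1}-f_j)^2.\tag{5}$$

Finally, let $E_\infty+\epsilon(t)$ be the energy at which the integrated density of states reaches $t$, and set

$$\Gamma(s)=\int_0^1\ln[\epsilon(t)+s]\,dt,\qquad\gamma=\Gamma(0).\tag{6}$$

By the Thouless formula [11], $\operatorname{Re}\Gamma(s)$ is the Lyapunov exponent at $E_\infty-s$. In particular, it is nonnegative.

## III. Phase diagram and phason pinning

We call the ground state *pinned with force* $\kappa\in(0,1]$ if, for some $\delta_0>0$, one choice of sign, and all large $N$,

$$E_0(\varphi\pm\delta)-E_0(\varphi)\ge\kappa\delta\qquad(0\le\delta\le\delta_0).\tag{7}$$

We check this condition using the convergence of slopes of concave functions. Suppose that functions of $\varphi$ have a common upper bound on their second derivatives, and converge to a limit with nonzero derivative at $\varphi$. Then, on a fixed neighborhood of $\varphi$, their slopes eventually have the same sign as that derivative and at least half its size. Since $\partial_\varphi^2E_0\le V$, pinning holds whenever $\partial_\varphi E_\infty$ exists and is nonzero.

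**Theorem 1.** *If Eq. (7) holds, then $g\ge c\kappa/N$ and $\gamma\ge c\kappa$, where $c$ depends only on $\delta_0$. If $d$ is the distance from $j$ to a maximum of $\Psi$, then*

$$\ln\Psi_j=-\gamma d+o(d)\quad\text{as }d\to\infty,\text{ uniformly in }N.\tag{8}$$

The localization length is therefore $\xi=1/\gamma$, and the inverse participation ratio stays bounded away from zero.

*Proof. Step 1: level counting.* We balance a phase drift against finite-rank jumps, an idea used for monotone potentials in Ref. [8]. Apply Eq. (4) $b$ times, with $2\pi b/N\le\delta_0$. It shows that $H(\varphi\pm2\pi b/N)$ is unitarily equivalent to an operator that differs from $H(\varphi)$ by $b$ flips. Hence

$$H+2\Delta P_b\ge E_0+2\pi\kappa b/N,$$

where $P_b$ projects onto $b$ sites. The phases of these sites lie in an interval of length $b/N$, so the sites are at least $cN/b$ apart.

Let $I$ be an arc of $L$ sites, or the whole ring, with levels $E^I_0\le E^I_1\le\cdots$. For $1\le m<L$, take $b=\max(1,\lfloor c'mN/L\rfloor)$ with $c'$ small. At most $m$ of the $b$ sites lie in $I$, so the min–max principle gives

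$$E_m^I-E_0\ge c\kappa m/L.\tag{9}$$

In particular, $g\ge c\kappa/N$ for every ring with $N\ge2\pi/\delta_0$ that obeys Eq. (7). Letting $N\to\infty$ gives $\epsilon(t)\ge c\kappa t$.

*Step 2: the Lyapunov exponent.* The function $\Gamma$ maps the upper half-plane into the first quadrant. Thus $\Gamma^2$ is a Herglotz function whose representing measure lies on $(-\infty,0]$, and so it is concave on $(0,\infty)$. This gives a square-root bound of Deift–Simon type [12]:

$$\Gamma(rs)\ge\sqrt r\,\Gamma(s)\qquad(0<r<1).$$

Take $s=\kappa/\ell$ with $\ell\ge1$, and split the integral $\Gamma(rs)-\gamma=\int\ln(1+rs/\epsilon)\,dt$ at $t=1/\ell$. Below this point, use $\epsilon\ge c\kappa t$. Above it, $s/\epsilon\le C$, so $\ln(1+rs/\epsilon)\le Cr\ln(1+s/\epsilon)$. Therefore

$$\sqrt r\,\Gamma(s)\le\gamma+C\ell^{-1}r\ln(2/r)+Cr\,\Gamma(s).$$

Fixing a sufficiently small $r$ proves the implication

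$$\Gamma(\kappa/\ell)\ge c/\ell\quad\Longrightarrow\quad\gamma\ge c'/\ell.\tag{10}$$

Since $\Gamma(2)\ge\ln2$, we have $\Gamma(s)\ge c\sqrt s$ for $s\le2$. The choice $\ell=1/\kappa$ now gives $\gamma\ge c\kappa$.

*Step 3: decay.* Let $D_I=\det(H_I-E_0)$ for a proper arc $I$. The moments of the level distribution on $I$ are averages over the rotation, up to errors $O(1/|I|)$. This distribution therefore tends to the density of states as $|I|\to\infty$, uniformly in $N$ and in the position of $I$. It follows that

$$\ln D_I\le\gamma|I|+o(|I|).$$

Equality holds if $E_0^I-E_0\ge c/|I|$, because Eq. (9) then makes the logarithm uniformly integrable.

Relabel the sites and rescale so that $\max\Psi=\Psi_0=1$, and consider $j=d\le N/2$. The other direction is identical. Put

$$a=\lceil d^{2/3}\rceil,\qquad\mu=(\ln d)/a,\qquad\eta_i=(e^{-\mu|i|}-e^{-\mu a})_+.$$

By Eq. (5),

$$\langle\eta\Psi,(H-E_0)\eta\Psi\rangle\le C\mu^2(\|\eta\Psi\|^2+a/d^2)=o(1/d)\,\|\eta\Psi\|^2.$$

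The arc $I=(a,2d-a)$ must then satisfy $E_0^I-E_0\ge c/d$. Otherwise its ground state and $\eta\Psi$ would give two levels on $(-a,2d-a)$ that violate Eq. (9) with $m=1$. Cramer's rule now gives

$$\Psi_d=\frac{D_{(d,2d-a)}\Psi_a+D_{(a,d)}\Psi_{2d-a}}{D_I}\le e^{-\gamma d+o(d)}.$$

Applied on $[1,d]$, it gives $\Psi_d\ge1/D_{[1,d]}\ge e^{-\gamma d-o(d)}$. The upper bound shows that normalizing $\Psi$ changes it by a bounded factor. ∎

## IV. Fidelity susceptibility and scaling behavior

### A. Transition driven by the AAH potential

Fix $\Delta>0$ and define

$$z=\frac{\operatorname{arsinh}\left[\tfrac12(25+16\Delta^2)^{1/4}\right]}{\ln\tau}>2,\qquad\nu=\frac1{z-1}<1.\tag{11}$$

**Theorem 2.** *At $V=0$, $\chi_V^{\rm typ}\asymp N^{2/\nu}$. For every $\varphi\notin\pi\alpha+\pi\mathbb Z$ there is $V_0>0$ such that:*

1. *for $0<V\le V_0$, the ground state obeys Eq. (8) with $\xi\asymp V^{-\nu}$;*
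2. *the susceptibility peak obeys $\max_{0\le V\le V_0}\chi_V\asymp N^{2/\nu}$;*
3. *$g\asymp N^{-z}$ on every bounded range of $VN^{1/\nu}$.*

At $V=0$, let $u$ be the normalized ground state of the ring, $E_*^N$ its energy, and $h=H-E_*^N$. Write $\epsilon_0(t)$ for $\epsilon(t)$ at $V=0$. The following lemmas are proved in Secs. S1–S3.

**Lemma 1.** *The gap of $h$ is $\asymp N^{-z}$, and*

$$\epsilon_0(t)\asymp t^z,\qquad R:=\sum_j(u_ju_{j+1})^{-1}\le CN^z.$$

*There is a unit vector $v\ge0$ that vanishes at $j_*$ and $j_*+1$ and has $\langle v,hv\rangle\le CN^{-z}$.*

**Lemma 2.** *There is a number $\bar W(\varphi)$, linear in $(\cos\varphi,\sin\varphi)$, such that, uniformly in $\varphi$,*

$$\pm(W-\bar W)\le C\ell^{-1}(1+\ell^zh)\qquad(1\le\ell\le N).\tag{12}$$

**Lemma 3.** *We have $\bar W=A\cos(\varphi-\pi\alpha)$ with $A\ne0$, and $\tilde u_j\asymp u_j$.*

*Proof of Theorem 2.* Set $\ell=\min(N,c_0V^{-\nu})$ with $c_0$ small. Equation (12) gives

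$$\tfrac12h-CV/\ell\le H-E_*^N-V\bar W\le\tfrac32h+CV/\ell,\qquad CV/\ell\le\tfrac12\ell^{-z}.\tag{13}$$

Thus $(E_0-E_*^N)/V=\bar W+O(1/\ell)$. The second $\varphi$ derivative of the left side is at most 1, and $\bar W'(\varphi)\ne0$. Equation (7) therefore holds with $\kappa=cV$ and fixed $\delta_0$, uniformly for small $V$ and large $N$. So Theorem 1 applies.

*Localization length.* Let $N\to\infty$, so that $V\asymp\ell^{1-z}$. Apply Eq. (12) at scale $1/t$ to bound the level of index $tN$ from above, and use Eq. (13) to bound $E_0$ from below. For almost every $t$, this gives

$$\epsilon(t)\le\epsilon_0(t)\left[1+C(t\ell)^{1-z}+C(t\ell)^{-z}\right].$$

The Fibonacci Lyapunov exponent vanishes on the spectrum [4], so $\int\ln\epsilon_0\,dt=0$. Hence

$$\gamma\le\frac1\ell\int_0^\infty\ln(1+Cy^{1-z}+Cy^{-z})\,dy\le\frac C\ell,$$

where the integral converges because $z>2$.

The same bound gives $\epsilon(t)\le C\ell^{-z}\asymp\kappa/\ell$ for $t\le1/\ell$. Therefore $\Gamma(\kappa/\ell)\ge c/\ell$, and Eq. (10) gives $\gamma\ge c/\ell$. This proves statement 1.

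*Gap.* Equation (13) and Lemma 1 give $g\le C\ell^{-z}$. They also give $g\ge cN^{-z}$ when $VN^{z-1}$ is small. Combining this with Theorem 1, we obtain

$$g\ge c(N^{-z}+V/N)\ge c\,\ell^{1-z}/N.$$

This proves statement 3.

*Upper bound on the susceptibility.* By Eq. (13), $h\le2(H-E_0)+2\ell^{-z}$. Thus Eq. (12) holds at this $\ell$ with $H-E_0$ in place of $h$, and

$$\sum_{m>0}\frac{|\langle\Psi^{(m)},W\Psi\rangle|^2}{1+\ell^z(E_m-E_0)}\le\frac C{\ell^2}.$$

It follows that

$$\chi_V\le C\ell^{-2}(g^{-2}+\ell^zg^{-1})\le CN^2\ell^{2z-4}\le CN^{2z-2}.\tag{14}$$

At $V=0$, this bound is uniform in $\varphi$.

*Lower bound on the susceptibility.* At $V=0$, put $\dot u=\partial_V\Psi$ and $X=\langle\dot u,h\dot u\rangle$. Then $\chi_V=\|\dot u\|^2$ and $h\dot u=-(W-\langle u,Wu\rangle)u$. Put $\eta=v/u$ and $\tilde h=ThT^{-1}$. The equation for $\dot u$ and its translate give

$$\langle v,(\tilde W-W)\tilde u\rangle=\langle\eta\tilde u,h\dot u\rangle-\langle v,\tilde h\,T\dot u\rangle.$$

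The operators $h$ and $\tilde h$ agree on vectors that vanish at $j_*$ and $j_*+1$. By Eq. (5) and Lemma 3, both $v$ and $\eta\tilde u$ therefore have energy $O(N^{-z})$ for either operator. By the Cauchy–Schwarz inequality, the right side is at most $C(N^{-z}X)^{1/2}$ in modulus.

Next use Eq. (4), together with the translate of Eq. (12) at scale $N$ and phase $\varphi+\pi/2$. The left side then equals

$$\frac{2\pi}N\left[\bar W'(\varphi)\langle v,\tilde u\rangle+O(1/N)\right].$$

We have $\max\eta^2\le R\langle v,hv\rangle\le C$, and hence $\langle v,\tilde u\rangle\ge c\langle v,u\rangle\ge c/\max\eta\ge c'$. Comparing the two sides gives $X\ge cN^{z-2}$.

On the other hand, $X=-\langle\dot u,(W-\bar W)u\rangle$. Equation (12) at any scale $L\le N$ therefore gives

$$X^2\le CL^{-2}\chi_V+CL^{z-2}X.$$

Take $L=c'N$ with $c'$ so small that the last term is at most $X^2/2$. Then $\chi_V\ge cN^{2z-2}$, which proves statement 2.

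Finally, at $V=0$ the susceptibility is a nonnegative quadratic form in $(\cos\varphi,\sin\varphi)$. Its geometric mean lies between one quarter of its maximum and its maximum. Hence $\chi_V^{\rm typ}\asymp N^{2z-2}$. ∎

Evaluating Eq. (11) gives the following values.

| $\Delta$ | $z$ | $\nu$ | $2/\nu$ |
|---|---|---|---|
| 0.1 | 2.0025 | 0.9975 | 2.005 |
| 1 | 2.197 | 0.836 | 2.393 |
| 3 | 2.809 | 0.553 | 3.618 |

The $V$-driven data of Ref. [5] were taken at $\Delta=0.1$. There the exact exponents lie within $0.003$ of the reported ones, which explains the good data collapse.

### B. Transition driven by the Fibonacci potential

**Theorem 3.** *Fix $0<V<2$. At $\Delta=0$, $\chi_\Delta^{\rm typ}\asymp N^2$. For all but finitely many $\varphi\in[0,2\pi)$ there is $\Delta_0>0$ such that:*

1. *for $0<\Delta\le\Delta_0$, the ground state obeys Eq. (8) with $\xi\asymp\Delta^{-1}$;*
2. *the susceptibility peak obeys $cN^2\le\max_{0\le\Delta\le\Delta_0}\chi_\Delta\le CN^2\ln^4N$;*
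3. *$g\asymp N^{-2}$ on every bounded range of $\Delta N$.*

We use a result of Avila and Jitomirskaya for the AAH chain with $0<V<2$ and Diophantine frequency [13]. At every spectral energy whose integrated density of states lies in $\mathbb Z+\alpha\mathbb Z$, the transfer matrices are analytically conjugate to a constant matrix with eigenvalue $\pm1$.

At the bottom $E_*$ of the AAH spectrum, this gives solutions $(\pm1)^jU(x+j\alpha)$, with $U$ real analytic and $U(x+1)=\pm U(x)$. Solutions at $E_*$ cannot oscillate, so both signs are positive and we may take $U>0$. Normalize $\int_0^1U^2=1$, and define

$$\bar w(\varphi)=2\int_{-\alpha}^0U\!\left(x+\tfrac\varphi{2\pi}\right)^2dx-1,\qquad J=\pi\bar w'=U\!\left(\tfrac\varphi{2\pi}\right)^2-U\!\left(\tfrac\varphi{2\pi}-\alpha\right)^2.$$

Since $U$ is analytic and nonconstant, $J$ has finitely many zeros. These are the excluded phases.

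On the ring, now put $u_j=U(j\alpha_N+\varphi/2\pi)$ and $r_j=1/(u_ju_{j+1})$. For $\psi=uf$,

$$\langle\psi,(H-E_*)\psi\rangle=\sum_j\frac{(f_{j+1}-f_j)^2}{r_j}+\sum_ju_j^2(\Delta w_j+\zeta_j)f_j^2.\tag{15}$$

The residual $\zeta_j$ comes from $\alpha_N\ne\alpha$. It is an analytic function of the phase, of size $O(N^{-2})$ in a fixed strip. In this subsection, $h$ denotes the operator defined by the first sum. The next two lemmas hold uniformly in $\varphi$ and are proved in Secs. S4 and S5.

**Lemma 4.** *For small $\Delta$, $|\ln(\Psi_i/\Psi_j)|\le C+C\Delta|i-j|$.*

**Lemma 5.** *At $\Delta=0$, $c|J|N-C\ln N\le\sqrt{\chi_\Delta}\le CN$.*

*Proof of Theorem 3.* Suppose first that $\Delta\ge1/N$. For every phase, the minimizer of the Rayleigh quotient of Eq. (15) satisfies $\|\nabla f\|^2\le C\Delta\|f\|^2$. On this set of functions, the second $\varphi$ derivative of the quotient is $O(\Delta)$. Hence $\partial_\varphi^2E_0\le C\Delta$.

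On the same set, equidistribution in windows of length about $\Delta^{-1/4}$ gives $\sum u_j^2(w_j-\bar w)f_j^2=o(1)\|f\|^2$ as $\Delta\to0$. Together with the trial function $f=1$, this yields

$$(E_0-E_*)/\Delta=\bar w+o(1).$$

Equation (7) therefore holds with $\kappa=c\Delta$ and fixed $\delta_0$. Theorem 1 gives $\gamma\ge c\Delta$, while Eq. (8) and Lemma 4 give $\gamma\le C\Delta$. This proves statement 1.

When $\Delta N$ is bounded, Lemma 4 gives $\Psi_j\asymp N^{-1/2}$. Equation (5) then compares the gap with that of a free ring, which proves statement 3. Combined with Theorem 1, it gives $g\ge c(N^{-2}+\Delta/N)$ for all small $\Delta$.

Let $\bar w_N=\sum u_j^2w_j/\sum u_j^2$ and $b_j=u_j^2(w_j-\bar w_N)$. The partial sums of $b$ are $O(\ln N)$, so summation by parts gives

$$\pm(w-\bar w_N)\le C(\ln N)\,\ell^{-1}(1+\ell^2h)\qquad(\ell>0).$$

Repeat the derivation of Eq. (14) with $\ell=\min\{N,c_0/(\Delta\ln N)\}$. The residual $\zeta=O(\ell^{-2})$ only changes constants, and $g\ge c/(\ell N\ln N)$. Hence

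$$\chi_\Delta\le C(\ln N)^2\ell^{-2}(g^{-2}+\ell^2g^{-1})\le CN^2\ln^4N.$$

Lemma 5 supplies the lower bound in statement 2.

For the typical value, Lemma 5 gives $\chi_\Delta\ge cJ^2N^2$ wherever $|J|\ge N^{-1/2}$. By analyticity, $\ln|J|$ is integrable and the remaining phases have measure $O(N^{-c})$. On those phases $\chi_\Delta\ge c$, because $H$ is bounded and the variance of $w$ in $\Psi$ is bounded below. Together with the upper bound of Lemma 5, this gives $\chi_\Delta^{\rm typ}\asymp N^2$. ∎

## V. Summary

A nonzero pinning force localizes the ground state of the AAH–Fibonacci chain at any coupling. Both transitions obey $\nu=1/(z-1)$. Leaving the extended AAH line gives $(\nu,z)=(1,2)$, which confirms one numerical finding of Ref. [5]. Leaving the critical Fibonacci line gives the continuously varying exponents of Eq. (11), which corrects the other. At $\Delta=3$, for example, the critical typical susceptibility grows as $N^{3.618}$ instead of $N^2$.

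Our bounds fix the exponents, but not the amplitudes or the scaling functions. The peak heights are bounded at each nonexceptional phase, while the phase average is controlled at the critical point. Localization at the exceptional phases, and at points of the phase diagram where the pinning force vanishes, is not settled here.

## Supplemental Material

### S1. Band edge of the Fibonacci chain

In Secs. S1–S3, $V=0$ and $E_*$ is the bottom of the Fibonacci spectrum.

Define words $B_0=(-1)$, $B_1=(+1)$, and $B_{k+1}=B_kB_{k-1}$. The sequence $w_1w_2\cdots$ splits into *level-$k$ blocks* $B_k$ and $B_{k-1}$, with no two short blocks adjacent. The *nodes* are site 0 and the last sites of the blocks. The other sites of a block form its interior. For $k\ge3$, the word $B_{k+2}$ begins with $B_k^2$, and $B_k^3$ occurs in $w$.

Let $M_k(E)$ be the transfer matrix across $B_k$, and let $x_k=\operatorname{tr}M_k$. The entry $D_k=(M_k)_{21}$ is the determinant of $H-E$ on the interior. From $M_{k+1}=M_{k-1}M_k=x_kM_{k-1}-M_{k-2}^{-1}$ we obtain

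$$x_{k+1}=x_kx_{k-1}-x_{k-2},\qquad D_{k+1}=x_kD_{k-1}+D_{k-2}.\tag{S1}$$

The trace map has the invariant [2]

$$x_{k+1}^2+x_k^2+x_{k-1}^2-x_{k+1}x_kx_{k-1}=4+4\Delta^2.$$

For $E\le E_*$, the chain has a positive solution $u$. For any positive solution, the determinant on an open interval is

$$D_{(a,b)}=u_au_b\sum_{a\le j<b}(u_ju_{j+1})^{-1}>0.\tag{S2}$$

*Convergence to a two-cycle.* Across a cube $B_k^3$ that starts after site $a$, the Cayley–Hamilton theorem gives

$$(x_k-1)(u_{a+F_k}+u_{a+2F_k})=u_a+u_{a+3F_k}.$$

Thus $x_k>1$ for $E\le E_*$ and $k\ge3$.

At $E_*$ the traces are bounded, as they are everywhere on the spectrum [4]. The differences $d_k=x_{k+1}-x_{k-1}$ satisfy

$$d_{k+1}+d_{k-1}=(1+x_k)d_k.$$

So $|d_k|$ is convex and bounded, hence nonincreasing. A sign change would force it to increase, so $d_k$ has one sign. The even and odd traces therefore converge, and their limits obey $x_{\rm e}+x_{\rm o}=x_{\rm e}x_{\rm o}=:S$. This relation forces both limits to exceed 1. The convergence is exponential, since $|d_k|\le|d_{k-1}|/x_k$.

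The invariant gives $S^2-3S=4+4\Delta^2$. The two-step linearization of the trace map at the cycle has determinant 1 and trace $2S$. It also has an eigenvalue 1, along the curve of two-cycles. Its other eigenvalues $\Lambda^{\pm2}$ therefore satisfy

$$\Lambda^2+\Lambda^{-2}=2S-1=2+\sqrt{25+16\Delta^2}.$$

Thus $\Lambda=\tau^z$, in agreement with Ref. [3].

*Growth of derivatives.* Along the orbit at $E_*$, the linearized two-step recursion is a summable perturbation of this constant one. By the discrete Levinson theorem [14], it has three solutions that grow as $\Lambda^k$, $1$, and $\Lambda^{-k}$ and approach the corresponding eigendirections.

The energy derivative $x_k'(E_*)$ solves this recursion. The zeros $Z_1<Z_2<\cdots$ of $x_k$ are the $F_k$ levels of the ring $B_k$ with flux $\pi/2$, and all exceed $E_*$. Hence

$$-x_k'/x_k=\sum_i(Z_i-E_*)^{-1}\to\infty,$$

so the growing solution is present. If $\Lambda^{-k}x_k'$ tended to zero along one parity, the recursion and $x_{\rm e},x_{\rm o}>1>\Lambda^{-2}$ would force the same along the other. Therefore $|x_k'|\asymp\Lambda^k$.

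Let $G_k=-D_k'/D_k$ be the trace of the resolvent on the interior of $B_k$ at $E_*$. By Eq. (S1), $G_{k+1}$ is a convex combination of $G_{k-1}+|x_k'|/x_k$ and $G_{k-2}$. Thus $G_k\le C\Lambda^k$. Consequently, **deleting the level-$k$ nodes raises the spectrum above $E_*+c\Lambda^{-k}$.**

*Low levels.* Delete the $O(F_k/F_l)$ level-$l$ nodes of the ring $B_k$, for each $l\le k$. Min–max gives $Z_i-E_*\ge ci^z\Lambda^{-k}$ for all $i$ beyond a fixed constant. Since $\sum_i(Z_i-E_*)^{-1}\ge c\Lambda^k$, a bounded number of terms supplies half of this sum. Hence $Z_1-E_*\le C\Lambda^{-k}$.

At $Z_1$ we have $M_k^2=-1$, so $Z_1$ is a Dirichlet level of $B_k^2$. Thus, for large $k$, **every level-$k$ interior has a level below $E_*+C\Lambda^{-k}$.** Counting blocks and nodes in these two statements gives $\epsilon_0(t)\asymp t^z$.

*The ring.* For $k=n$, we have $x_n(E_*^N)=2$ and $E_*^N<Z_1<E_1$. Below $Z_1$, the function $x_n$ is decreasing and convex, and $|x_n'|/x_n$ is increasing. These facts give

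$$|E_*^N-E_*|\le C\Lambda^{-n},\qquad|x_n'(E_*^N)|\le C\Lambda^n,\qquad g\ge2/|x_n'(E_*^N)|.$$

Moreover, $-x_n'$ is the sum of the determinants with one site deleted. By Eq. (S2), $|x_n'(E_*^N)|=R$.

Each of the three interiors in $B_n=B_{n-2}B_{n-3}B_{n-2}$ supports a nonnegative unit vector of $h$-energy $O(\Lambda^{-n})$. Hence $g\le C\Lambda^{-n}$. One of these interiors avoids $j_*$ and $j_*+1$, which supplies $v$. This proves Lemma 1. ∎

### S2. Scaling bound for the cosine potential

*Variation of the traces.* Write $\delta$ for the first variation at $E_*$ under an added potential, initially $W$. Put $\rho=\Lambda/\tau$, so that $1<\rho<\Lambda$.

A level-$k$ node is a sum of distinct $F_l$ with $l\ge k$, so its phase lies within $C\tau^{-k}$ of zero. On each level-$k$ block, $W$ therefore differs by $O(\tau^{-k})$ from its values on the initial segment of the same length.

Make this replacement on the three pieces of $B_{k+1}=B_{k-1}B_{k-2}B_{k-1}$. Equations (S1) then hold exactly for the perturbed matrices. The derivatives of $x_k$ and $\ln D_k$ with respect to the site potentials are positive, and they sum to $|x_k'|$ and $G_k$. The replacement thus changes the variations at levels $k$ and $k+1$ by $O(\rho^k)$.

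It follows that $\delta x_k$ solves the linearized trace recursion with forcing $O(\rho^k)$. Variation of constants, using $1<\rho<\Lambda$, gives a unique number $\bar W$ such that

$$\delta x_k=\bar W|x_k'|+O(\rho^k).$$

This number is linear in $(\cos\varphi,\sin\varphi)$.

From now on, vary by $W-\bar W$, so that $\delta x_k=O(\rho^k)$. By Eq. (S1), $\delta\ln D_{k+1}$ is a convex combination of $\delta\ln D_{k-1}$ and $\delta\ln D_{k-2}$, up to $O(\rho^k)$. Hence $\delta\ln D_B=O(\rho^k)$ for every level-$k$ block $B$.

For two adjacent blocks, the interior determinant $D_{BB'}$ is one of

$$x_kD_k,\qquad D_{k+1},\qquad x_{k-1}D_k-D_{k-2}.$$

The last is at least $cD_k$ for $k\ge4$, since $D_{k-2}\le D_k$ and $x_{k-1}\ge1+c$. Their logarithmic energy derivatives are therefore $O(\Lambda^k)$, and the same replacement gives $\delta\ln D_{BB'}=O(\rho^k)$. The finitely many small values of $k$ only affect constants.

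*One scale.* For real $\psi$ finitely supported in $j\ge1$, define

$$\mathcal E(\psi)=\langle\psi,(H-E_*)\psi\rangle,\qquad Q(\psi)=\langle\psi,(W-\bar W)\psi\rangle,\qquad\|\psi\|_k^2=\|\psi\|^2+\Lambda^k\mathcal E(\psi).$$

Write $\psi=uf$, with $u$ a positive solution at $E_*$. For a block $B$, let $\bar B$ include both bounding nodes. Let $R_B=\sum(u_ju_{j+1})^{-1}$, summed over the bonds between these nodes, and let $\mathcal E_B$ be the part of Eq. (5) on the same bonds.

The interior Green function obeys $G(j,j)\le u_j^2R_B$. The low level found in Sec. S1 then gives $R_B\sum_Bu_j^2\ge c\Lambda^k$. Since $\max_{\bar B}f^2\le2\min_Bf^2+2R_B\mathcal E_B$, we obtain

$$R_B^{-1}\max_{\bar B}f^2\le C\Lambda^{-k}\sum_{j\in B}\psi_j^2+2\mathcal E_B.\tag{S3}$$

Suppose that $\psi$ solves $(H-E_*)\psi=0$ away from the level-$k$ nodes. Then $\mathcal E(\psi)$ is a tridiagonal form in the nodal values, with diagonal entries $D_{BB'}/(D_BD_{B'})$ and off-diagonal entries $-1/D_B$. By stationarity, its first variation is $Q(\psi)$. Each entry has relative variation $O(\rho^k)$.

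The same form equals $\sum_B(f_{B+}-f_{B-})^2/R_B$, where $B\pm$ are the bounding nodes. Equation (S3) therefore gives

$$|Q(\psi)|\le C\rho^k\sum_BR_B^{-1}\max_{\bar B}f^2\le C\tau^{-k}\|\psi\|_k^2.\tag{S4}$$

*All scales.* For general $\psi$, we use a hierarchical-basis decomposition, as in multilevel finite-element methods. Let $\psi_l$ agree with $\psi$ on the level-$l$ nodes and solve the equation between them, so that $\psi_1=\psi$.

The differences $\psi_l-\psi_{l+1}$ are $\mathcal E$-orthogonal and vanish on the level-$(l+1)$ nodes. By Sec. S1,

$$\|\psi_l-\psi_{l+1}\|_l\le C\Lambda^{l/2}\mathcal E(\psi)^{1/2},\qquad\|\psi_l\|_l\le C\|\psi\|_l.$$

Apply the polarized form of Eq. (S4) to each difference $Q(\psi_l)-Q(\psi_{l+1})$. This gives

$$|Q(\psi)|\le C\tau^{-k}\|\psi\|_k^2+C\sum_{l<k}\tau^{-l}\Lambda^{l/2}\mathcal E(\psi)^{1/2}\|\psi\|_k\le C\tau^{-k}\|\psi\|_k^2,\tag{S5}$$

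because $\Lambda^{1/2}>\tau$.

*Transfer to the ring.* Now let $u$ be the ground state of the ring. Choose an angle $\vartheta_j$ that rises from 0 to $\pi/2$ across $B_{n-1}$ and returns to 0 across $B_{n-2}$. Within each block, take its increments proportional to $1/(u_ju_{j+1})$. Then

$$\langle\psi\cos\vartheta,h\,\psi\cos\vartheta\rangle+\langle\psi\sin\vartheta,h\,\psi\sin\vartheta\rangle\le\langle\psi,h\psi\rangle+C\sum_BR_B^{-1}\max_{\bar B}f^2.$$

Equation (S3) holds for these two blocks with $k=n$, since $|E_*^N-E_*|\le C\Lambda^{-n}$. The right side is therefore at most $C\langle\psi,h\psi\rangle+CN^{-z}\|\psi\|^2$.

Each of the two pieces vanishes at one site, so it lives on an arc. Apply Eq. (S5) to both and add. Replacing $\alpha$ by $\alpha_N$ costs $O(1/N)\|\psi\|^2$. Choosing $\tau^k\asymp\ell$ proves Lemma 2. ∎

### S3. Nonvanishing of the pinning amplitude

By Eq. (4), the Wronskian $u_j\tilde u_{j+1}-u_{j+1}\tilde u_j$ has the same value on all bonds $j\ne j_*$. Thus $\tilde u_j/u_j$ is monotone around the ring from $j_*+1$ to $j_*$. Its extremes lie on neighboring sites, and the eigenvalue equation bounds the ratios of neighboring amplitudes. Since both vectors have norm 1, $\tilde u_j\asymp u_j$.

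The constant Wronskian also shows that $\ln(u_{j+1}/u_j)$ is a monotone function of $y_j$. By Eq. (3), the ring has a reflection symmetry that sends $y$ to $1-y$. This function is therefore odd about $y=1/2$. Put $\beta_j=2\pi(j\alpha_N+\theta_N)+\pi\alpha_N$. The reflection gives $\sum u_j^2\sin\beta_j=0$, and summation by parts gives

$$\sum_j\sin(2\pi y_j)(u_{j+1}^2-u_j^2)=-2\sin(\pi\alpha_N)\sum_ju_j^2\cos\beta_j.\tag{S6}$$

All terms on the left have the same sign.

Every window of a suitable fixed length contains a site with $w_j=+1$ and a site with $w_j=-1$ whose adjacent bonds all satisfy $|\sin2\pi y|\ge c$. The quantity $(u_{j+1}+u_{j-1})/u_j$ differs by $2\Delta$ between these two sites. On one of those bonds, therefore, $|u_{j+1}/u_j-1|\ge c$. Amplitudes within a window are comparable, so each window contributes at least $c\sum_{\rm window}u_j^2$ to the modulus of Eq. (S6).

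Thus $|\sum u_j^2\cos\beta_j|\ge c$. Since $\langle u,Wu\rangle\to\bar W$ by Lemma 2, we obtain $\bar W(\pi\alpha)\ne0$ and $\bar W(\pi\alpha+\pi/2)=0$. This proves Lemma 3. ∎

### S4. Regularity of the ground state at weak Fibonacci potential

We use the notation of Sec. IV B, with $\Delta_N=\Delta+N^{-2}$. For $\Psi=uf$, extended periodically, the eigenvalue equation reads

$$f_{j+1}=f_j+r_jp_j,\qquad p_j=p_{j-1}+\sigma_jf_j,\qquad\sigma_j=u_j^2(\Delta w_j+\zeta_j+E_*-E_0).$$

As functions of the phase $j\alpha_N$, $r$ is Lipschitz, and $\sigma/\Delta_N$ is bounded and piecewise Lipschitz with two jumps. All these bounds are uniform.

The ratio $Y_j=p_j/f_j$ obeys

$$Y_{j+1}-Y_j=\sigma_{j+1}-\frac{r_jY_j^2}{1+r_jY_j},\qquad1+r_jY_j>0.$$

Whenever $Y_{j+1}\ge Y_j$, both values are $O(\sqrt{\Delta_N})$. This covers the minimum and the maximum of $Y$, so $|Y_j|\le C\sqrt{\Delta_N}$ everywhere. Hence

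$$a_k:=\max_j|\ln(f_{j+F_k}/f_j)|\le C\sqrt{\Delta_N}\,F_k.$$

We show by induction that $\sum_{l\le k}a_l\le1$ as long as $L=F_k\le\min(N,c_1/\Delta_N)$, where $c_1$ is small.

Every integer below $L$ is a sum of distinct smaller Fibonacci numbers. The induction hypothesis thus lets us normalize $f\asymp1$ on any window of length $2L$. On this window, a second solution is $L^{-1}f_j\sum_{i<j}r_i/(f_if_{i+1})$, with the sum starting at the left end. Both solutions are bounded, both have $|p|\le C(\sqrt{\Delta_N}+1/L)$, and their Wronskian is $1/L$.

Compare with the $L$-periodic equation that samples the same functions $r$ and $\sigma$ at frequency $F_{k-1}/F_k$. A translate of it matches the phases in the window to within $C/L$. Only $O(1)$ sites come this close to a jump, so the coefficient differences satisfy

$$\sum|\delta r_j|\le C,\qquad\sum|\delta\sigma_j|\le C\Delta_N.$$

In variation of constants, the total size of the perturbation is therefore

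$$CL\left[\Delta_N+(\sqrt{\Delta_N}+1/L)^2\right]=O(\omega),\qquad\omega=\Delta_NL+1/L.$$

So the periodic equation has a solution $f+O(\omega)$ on the window. The Cayley–Hamilton theorem now gives

$$(f_{j+L}+f_{j-L})/f_j=x+O(\omega),$$

where the trace $x$ over one period does not depend on the window.

At a maximum of $f$, the left side is at most 2. It is therefore at most $2+C\omega$ everywhere. Evaluate it at the smaller member of a pair that realizes $a_k$. This gives $2\cosh a_k\le2+C\omega$, so $a_k\le C\sqrt\omega$. Consequently,

$$\sum_{l\le k}a_l\le C\sum_{l\le k}\min\left(\sqrt{\Delta_N}F_l,\sqrt{\Delta_NF_l+1/F_l}\right)\le C\left(\Delta_N^{1/6}+\sqrt{c_1}\right)\le1.$$

This closes the induction. Thus $\ln f$ changes by at most 1 over any distance up to $\min(N,c_1/\Delta_N)$, which proves Lemma 4. ∎

### S5. Fidelity susceptibility on the AAH line

Set $\Delta=0$. By the Diophantine bound and Fourier series, an analytic function of the phase with zero ring average is a difference $\eta_{j+1}-\eta_j$. Here $\eta$ is again analytic, with bounds uniform in $N$.

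*Removing the residual.* Let $\bar\zeta$ be the $u^2$-weighted mean of $\zeta$. Using the preceding fact twice, we solve $h(u\beta)=-(\zeta-\bar\zeta)u$ with $\beta=O(N^{-2})$. The positive vector $u(1+\beta)$ then satisfies the eigenvalue equation of $H$ with pointwise relative error $O(N^{-4})$. Pairing with $\Psi$ shows that its energy is $E_0+O(N^{-4})$. Since $g\asymp N^{-2}$ by Lemma 4, we obtain $\Psi=u/\|u\|+O(N^{-2})$ in norm.

Let $\chi^0$ be the susceptibility of $h$ to the potential $w$. The first-order equations for $h$ and $H-E_0$ have operators and sources that differ by $O(N^{-2})$. Both gaps are $\asymp N^{-2}$. Inverting either operator off its ground state gives

$$1+\sqrt{\chi_\Delta}\asymp1+\sqrt{\chi^0}.$$

*Reduction to a free ring.* We have $\chi^0\asymp\operatorname{Var}f$, the variance over the ring of the solution of

$$f_{j+1}-f_j=r_jp_j,\qquad p_j-p_{j-1}=b_j.$$

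Here $p=O(\ln N)$, since it changes sign and the partial sums of $b$ are $O(\ln N)$. Write $r_j=\bar r+\eta_{j+1}-\eta_j$. The sequence $f_j-\eta_jp_{j-1}$ then has increments $\bar rp_j-\eta_jb_j$. Subtracting ring averages and applying the Denjoy–Koksma bound to $\eta b$ gives

$$f=\bar rf^0+\text{const}+O(\ln N),\qquad f^0_{j+1}-2f^0_j+f^0_{j-1}=b_j.$$

With $\hat b_k=N^{-1}\sum_jb_je^{-2\pi ikj\alpha_N}$, and with $k$ running over the nonzero residues $|k|\le N/2$,

$$\operatorname{Var}f^0=\sum_k\frac{|\hat b_k|^2}{(2\sin\pi k\alpha_N)^4}.$$

*Upper bound.* Bounded variation gives $|\hat b_k|\le C/|k|$. For $K\le k<2K$, the points $k\alpha_N$ are $c/K$-separated from each other and from the integers. Each dyadic range therefore contributes $O(K^2)$, and the total is $O(N^2)$.

*Lower bound.* Keep only the term $k\equiv q$. Its denominator is $\asymp N^{-4}$, and $|k|\asymp N$. Write

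$$Tb-b=\tilde u^2(\tilde w-w)+(\tilde u^2-u^2)(w-\bar w_N).$$

By Eq. (4), the first term has a Fourier coefficient of modulus $2|J|/N+O(N^{-2})$ at this $k$. The second term has variation $O(1/N)$ as a function of the phase, so its coefficient is $O(N^{-2})$. The coefficient of $Tb-b$ is at most $2|\hat b_q|$ in modulus. Hence $|\hat b_q|\ge|J|/N-C/N^2$, which gives $\sqrt{\operatorname{Var}f^0}\ge c|J|N-C$. This proves Lemma 5. ∎
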